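# The streaming complexity of regular word functions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Regular word functions are those computed by functional two-way transducers. It is known how to decide whether such a function has a non-deterministic one-way transducer, but this property is neither necessary nor sufficient for evaluating it on a stream with logarithmic memory. We determine the memory needed by arbitrary streaming algorithms, for every regular function and every fixed number of passes. Each function has a threshold number of passes, possibly infinite. Below the threshold, the optimal memory on inputs of length $n$ is $\Theta(n)$. From the threshold on, it is $O(\log n)$, $\Theta(\sqrt n)$ or $\Theta(\sqrt{n\log n})$, and further passes do not change the class. The threshold, the class and a matching deterministic algorithm are computable from the transducer. The lower bounds hold for randomized, non-uniform algorithms. The same classification holds for sweeping algorithms, whose passes alternate in direction.

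## 1. Introduction

Finite-state transducers are among the oldest formalisms for describing transformations of words. Their expressive power depends on how they may move over the input. Functional two-way transducers can copy and reverse parts of it, and they define the class of *regular functions*. This class also has descriptions by monadic second-order (MSO) transductions [8] and by copyless streaming string transducers [2].

These descriptions do not say whether a function can be evaluated on an input too large to store. A two-way transducer returns to earlier letters, and the registers of a streaming string transducer may hold the entire output. This concern motivates the *one-way definability* problem, which asks for an equivalent one-way transducer. Filiot, Gauwin, Reynier and Servais [10] proved it decidable. Baschenis, Gauwin, Muscholl and Puppis gave an elementary procedure [4], and showed how to minimize the number of passes of a sweeping transducer [3].

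The target machines of those results are non-deterministic and have finite memory. An actual streaming algorithm differs in both respects: it cannot retract output after a wrong guess, but it can afford counters and buffers. Some one-way definable functions need linear memory in one pass, while some functions that are not one-way definable need a single counter. So the underlying question remains. *Given a regular function and a number of passes, how much memory does its evaluation take?*

We answer this question for all regular functions, down to logarithmic memory. Only four answers occur:
$$O(\log n),\qquad \Theta(\sqrt n),\qquad \Theta(\sqrt{n\log n}),\qquad \Theta(n).$$
One can decide which answer applies and construct an algorithm that attains it. Randomization never improves the class. As the number of passes grows, the class changes at most once, from linear memory to one of the other three. Moreover, a regular function that can be evaluated with polylogarithmic passes and memory can be evaluated with constantly many passes and logarithmic memory.

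### Related work

Deterministic evaluation in one pass with finite memory is decidable by combining [4, 10] with Choffrut's characterization of subsequential functions [7]. One-pass memory bounds for visibly pushdown transducers were studied in [9]. Recent work on streaming string transducers concerns delay [12] and algebraic minimization [5], rather than the number of bits that must be stored.

Trade-offs between passes and memory go back to Munro and Paterson [19]. François, Jain and Magniez [14] studied them with an output stream, in particular for reversal, which is a regular function. For regular *languages*, classifications in a similar spirit are known for sliding windows [15] and quantum queries [1]. We know of no earlier classification of the multi-pass memory of regular functions.

Several of our tools have precedents. We adapt the notion of inversion, and the analysis of idempotent loops, from [4]; see [11] for such loops in streaming string transducers. The distinction between commuting and non-commuting loops is classical for bounded languages [16]. Detecting a mismatch with a counter is Gurari's method [18]. Square-root checkpointing is a standard device in dynamic programming [17].

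### Overview

Section 2 fixes the models, and Section 3 states the main result with a roadmap of its proof. Section 4 analyzes loops. Section 5 introduces the patterns that make a function hard and shows that they are decidable. Sections 6 and 7 give the lower bounds and the algorithms. Section 8 treats sweeping algorithms.

## 2. Preliminaries

Inputs have the form ${\vdash}w{\dashv}$, where the two markers do not occur in $w$. Functions may be partial, and an algorithm has to be correct only on the domain. Two words are *incomparable* if neither is a prefix of the other.

### Streaming algorithms

A *$p$-pass algorithm* is given an upper bound $n$ on the input length. It reads the input $p$ times from left to right and appends letters to an output that it can neither read nor erase. Our upper bounds are deterministic Turing machines, whose memory is their work space.

Our lower bounds hold in a more generous model. For each $n$, a deterministic algorithm with memory $s$ has $2^s$ states. For each pass and input position, it has an arbitrary function from the current state and letter to the next state and a word to append. A *randomized* algorithm is a distribution over deterministic ones that is correct with probability at least $2/3$ on every input of length at most $n$ in the domain.

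### Transducers

An *update* of registers $X_1,\dots,X_K$ is a map $\sigma$ from registers to words over registers and output letters, such that erasing the letters from $\sigma(X_1)\cdots\sigma(X_K)$ leaves $X_1\cdots X_K$. A *streaming string transducer* (SST) is a non-deterministic finite automaton whose transitions carry updates. Registers start empty. The output of an accepting run is the concatenation of their final contents. We write $C$ for the largest number of letters in the update of a transition.

An SST is *trim* if every state lies on an accepting run, and *unambiguous* if no input has two accepting runs. In a trim unambiguous SST, a path is determined by its input and its two end states.

Every regular function is effectively computed by a trim unambiguous SST. Indeed, start from a deterministic copyless transducer [2, 8]. Guess at each time the list of registers whose contents will reach the output, in their order of appearance there. Keep these contents in the first registers, in that order, and leave the other registers empty. Each list is determined by the following transition and the following list, so the guess is unambiguous.

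A path $\pi$ has a composite update $\sigma_\pi$. Its *skeleton* is the monotone map that sends $i$ to the index $j$ such that $X_i$ occurs in $\sigma_\pi(X_j)$. Its *gaps* are the $2K$ blocks of letters, possibly empty, that remain when the words $\sigma_\pi(X_j)$ are cut at the registers.

*Time $t$* is the moment after $t$ steps of a run. The *origin* of an output position is the step that creates it [6]. A factor of the output is *past* at time $t$ if all its origins are at most $t$, and *future* if all exceed $t$. At time $t$, the output of an accepting run factorizes as
$$y=c_0\,a_1\,c_1\cdots a_K\,c_K. \tag{2.1}$$
Here $a_i$ is the current content of $X_i$, and is past. The factors $c_i$ are future, and we call them the *holes* at time $t$.

### Definable properties

An output position can be coded by its origin and a letter occurrence in the update of that step. By following registers along the run, a finite automaton can compare two such positions, or find the register that holds one at a given time. Hence MSO properties of a run and of its output, with origins, are effectively regular properties of the run. We call them *definable*.

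**Lemma 2.1.** *Let $T$ be an unambiguous SST.*

1. *The subword on a definable set of output positions is effectively computed, with the same origins, by a trim unambiguous SST. Its state at time $t$ can also record any definable finite-valued information about the whole run and $t$.*
2. *Consider a formula with free set variables that is satisfiable on every accepting run. One pass with memory $O(\log n)$ computes the cardinalities of the sets in some satisfying assignment.*

*Proof.* For (1), annotate each accepting run with the selected letters and the additional information. The annotation is unique, and a deterministic automaton can check it. Take the product with this automaton, erase the unselected letters, and trim.

For (2), take an automaton that guesses the run and the sets and checks the formula. For each state reachable on the current prefix, keep the cardinalities along one path to that state. ∎

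### Simple words

A word $y$ has *period* $d\ge1$ if $y[i]=y[i+d]$ whenever both letters exist. By the theorem of Fine and Wilf [13], a word of length at least $d+d'$ with periods $d$ and $d'$ has period $\gcd(d,d')$.

A word is *$N$-simple* if it is a concatenation of at most $N$ words, each with a period at most $N$. Otherwise it is *$N$-complex*. Factors of $N$-simple words are $N$-simple, and a concatenation of $k$ such words is $kN$-simple.

For fixed $N$, the $N$-simple words form a regular language. Those of length $O(n)$ have descriptions of $O(\log n)$ bits, consisting of the repeated words and the lengths. Descriptions can be expanded, and computed by greedy factorization, in logarithmic space. Lemma 2.1(2) therefore provides, in one pass, the position and description of any definable $N$-simple factor of the output.

A *code* is a morphism $\varphi$ from binary words to output words such that $\varphi(0)$ and $\varphi(1)$ are distinct and have the same length. By counting, for every $N$ some word $\varphi(x)$ is $N$-complex.

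## 3. Streaming complexity: overview

We first illustrate the four classes. The lower bounds in these examples follow from Theorem 3.4.

**Example 3.1.** Let $u,u_1,u_2,\dots$ range over $\{a,b\}^*$.

1. Sorting the letters of $u$ is not one-way definable. Yet one pass and a counter for the $b$'s suffice.
2. The function $u\mapsto u^k$ needs linear memory with fewer than $k$ passes, and constant memory with $k$ passes.
3. Consider a list of records $u_i$, each followed by a flag $+$ or $-$, and output the records flagged $+$. This function is one-way definable, but needs linear memory in one pass. With two passes, one can first store the flags of the records longer than $\sqrt n$, and then buffer only the shorter records. The resulting $O(\sqrt n)$ is optimal for every fixed number of passes.
4. Replace each record $u_i\#$ by $c^{|u_i|}u_i\#$, that is, put its length in front of it. Each long record now costs $\log n$ bits of advance information. The optimum for two or more passes is $\Theta(\sqrt{n\log n})$.
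5. Replacing each record $u_i\#$ by $u_iu_i\#$ needs linear memory for every fixed number of passes.

Our main result says that nothing else can happen.

**Theorem 3.2.** *Given a functional two-way transducer computing $f$, one can compute a threshold $p_f\in\{1,2,\dots\}\cup\{\infty\}$ and, if $p_f$ is finite, a function*
$$s_f\in\{\log n,\ \sqrt n,\ \sqrt{n\log n}\}$$
*with the following properties.*

1. *For every fixed $p<p_f$, every randomized $p$-pass algorithm for $f$ needs memory $\Omega(n)$.*
2. *For every fixed $p\ge p_f$, one can construct a deterministic $p$-pass algorithm for $f$ with memory $O(s_f)$. If $s_f\ne\log n$, every randomized $p$-pass algorithm needs memory $\Omega(s_f)$.*
3. *Unless $p_f$ is finite and $s_f=\log n$, every randomized algorithm with $p(n)$ passes and memory $s(n)$ satisfies $p(n)\,(s(n)+\log n)^2=\Omega(n)$.*

*Moreover, $p_f=1$ implies $s_f=\log n$.*

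The bound in (1) is tight, since an algorithm can store its input.

**Remark 3.3.** If $f$ is one-way definable, then $p_f\le2$ and $s_f\in\{\log n,\sqrt n\}$. Indeed, $f$ has an unambiguous one-way transducer, which is an SST that only appends to a single register. The inversions, lags and rich backward lanes defined below cannot occur in it.

### Roadmap

Fix a trim unambiguous SST $T$ for $f$. We assume that every output ends with a special symbol that occurs nowhere else in it. This does not affect the streaming complexity.

Each strongly connected component of $T$ writes into finitely many *lanes*. A lane grows either forward or backward, and is either *periodic* or *rich*. Three patterns can occur in a lane, each involving a complex factor whose letters have already been produced:

- In a *fork*, some letter before this factor is not yet determined by the input.
- In a *lag*, a long factor before it is still to be produced.
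- In an *inversion*, a complex factor before it is still to be produced.

A *$p$-barrier* is a fork followed by $p-1$ inversions, in the whole output of $T$. Formal definitions are in Sections 4 and 5.

**Theorem 3.4.** *If some backward lane of $T$ is rich, or some forward lane has inversions, then Theorem 3.2 holds with $p_f=\infty$. Otherwise there is a least $p$ such that $T$ does not have $p$-barriers, and Theorem 3.2 holds with $p_f=p$ and*

- *$s_f=\sqrt{n\log n}$ if some forward lane has lags;*
- *$s_f=\sqrt n$ if no forward lane has lags but some forward lane has forks;*
- *$s_f=\log n$ otherwise.*

*All these conditions are decidable.*

We call $T$ *hard* if the condition in the first sentence of this theorem holds. Hidden constants depend on $T$, and on $p$ when $p$ is fixed.

## 4. The structure of loops

This section applies to any trim SST. In each strongly connected component, fix a base state $q$. For each state $r$ of the component, fix paths $\mathrm{in}_r$ from $q$ to $r$ and $\mathrm{out}_r$ from $r$ to $q$. A *loop* is a path from a state to itself.

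**Lemma 4.1.** *One can compute a loop $e$ at $q$, with idempotent skeleton, such that $eve$ has the same skeleton as $e$ for every loop $v$ at $q$.*

*Proof.* The skeletons of the loops at $q$ form a computable finite monoid. Take an element with smallest image, let $g$ be an idempotent power of it, and let $e$ have skeleton $g$. The skeleton of $eve$ has the form $g'=g\circ m\circ g$. Its image is contained in that of $g$, and equals it by minimality. Since $g'=g'\circ g$, the map $g'$ permutes this image. A monotone permutation is the identity, so $g'=g'\circ g=g$. ∎

### Lanes

A *round* is a loop of the form $eve$. Rounds are closed under concatenation. Call a register *permanent* if its index is in the image of the skeleton of $e$, and *temporary* otherwise.

After $e$, the temporary registers hold fixed words. Suppose that a round $V$ is executed immediately after $e$, or after another round. Then the temporary registers hold these same words before and after $V$. The content $a$ of a permanent register becomes $h^-(V)\,a\,h^+(V)$, where $h^-(V)$ and $h^+(V)$ depend only on $V$ and on the register.

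We call the maps $h^+$ *forward lanes* and the maps $h^-$ *backward lanes*. They satisfy
$$h^+(VV')=h^+(V)\,h^+(V'),\qquad h^-(VV')=h^-(V')\,h^-(V).$$
Since the SST is trim, every word $h(V)$ is a factor of some output.

A lane $h$ is computed by an SST $G_h$. Between its markers, $G_h$ reads the input of a loop $v$ at $q$, and it outputs $h(eve)$. On $\vdash$ it loads the fixed words into the temporary registers, loads a dummy letter into each permanent register, and applies $\sigma_e$. It then follows $v$ and applies $\sigma_e$ on $\dashv$. It keeps only the letters on the appropriate side of the dummy in the appropriate register, as in Lemma 2.1(1). If the original SST is unambiguous, so is $G_h$.

A lane is *periodic* if all its words commute, and *rich* otherwise.

**Lemma 4.2.** *It is decidable whether a lane $h$ is periodic. If it is, one can compute a word $\theta$ such that all $h(V)$ belong to $\theta^*$. If it is rich, there are a code $\varphi$ and rounds $V_x$, for non-empty binary words $x$, such that $h(V_x)=\varphi(x)$. The round $V_x$ has length $O(|x|)$, and its multiset of transitions depends only on $|x|$.*

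*Proof.* Test whether $G_h$ has a non-empty output. If not, $h$ is periodic. Otherwise let $\theta$ be the primitive root of one such output. The lane is periodic exactly when all outputs lie in $\theta^*$, which is a definable condition on runs.

If $h(V)$ and $h(V')$ do not commute, put $V_0=VV'$, $V_1=V'V$ and $\varphi(i)=h(V_i)$. Let $V_x$ be the product of these two rounds prescribed by $x$, taken in reverse order if $h$ is backward. ∎

### Atoms

An accepting run splits into maximal paths inside components, called *epochs*, and single transitions between components. Its output is a concatenation, in some order, of the gaps of these paths and transitions. We call these gaps the *atoms* of the run. They are definable, and there are at most $R=4K|Q|$ of them, where $Q$ is the set of states.

**Lemma 4.3.** *Let $\pi$ be an epoch from $r$ to $r'$, and let $V=e\cdot\mathrm{in}_r\cdot\pi\cdot\mathrm{out}_{r'}\cdot e$. Each gap of $\pi$ is a factor of $h(V)$ for some lane $h$. Its origins in $G_h$ are the original ones, shifted by a constant. The atoms that do not come from epochs have length at most $C$.*

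*Proof.* At the end of $V$, the temporary registers hold only letters created by the last copy of $e$. So a non-empty gap of $\pi$ occurs in $\sigma_V(X)$ for some permanent $X$. It is a contiguous block of letters, and thus lies on one side of $X$ in that word. The other statements follow from the definitions. ∎

## 5. Patterns and their combinatorics

In this section $G$ is a trim unambiguous SST.

**Definition 5.1.** Consider an accepting run of $G$ with output $y$, a time $t$, and an $N$-complex factor $X$ of $y$ that is past at $t$.

- An *$N$-inversion* consists of these data and an $N$-complex factor $Y$ that precedes $X$ and is future at $t$. Its *span* is the factor from the beginning of $Y$ to the end of $X$.
- An *$N$-lag* is defined in the same way, except that $Y$ only needs to have length greater than $N$.
- An *$N$-fork* consists of these data, a second accepting run whose input has the same first $t$ letters, and a position $j$ before $X$ at which the two outputs have different letters.
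- An *$(N,p)$-barrier* is an $N$-fork together with $p-1$ $N$-inversions of the first run, at arbitrary times, whose spans are pairwise disjoint and come after $X$.

We say that $G$ *has inversions* if it has an $N$-inversion for every $N$, and similarly for lags, forks and $p$-barriers. A lane $h$ has a pattern if $G_h$ has it.

### From complex factors to free parameters

A complex factor in a single run does not by itself force an algorithm to store anything. The next lemma replaces such factors by encodings of arbitrary bit strings. The weights will be used to preserve the mismatch of a fork.

**Lemma 5.2.** *Let $A$ be a trim SST with integer weights on its transitions. Suppose that its output letters carry colors from a finite ordered set, and that colors are non-decreasing along every output. One can compute $N_0$ with the following property.*

*Let $\rho$ be an accepting run of weight $0$ whose factors of distinct colors $\kappa_1,\dots,\kappa_r$ are $N_0$-complex. Then there are codes $\varphi_1,\dots,\varphi_r$ such that, for every $\ell\ge1$, inserting loops into $\rho$ gives accepting runs $\rho(x_1,\dots,x_r)$, for $x_i\in\{0,1\}^\ell$, satisfying:*

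1. *The runs have weight $0$ and a common length $O(\ell)$.*
2. *There are disjoint intervals of steps $J_1,\dots,J_r$, outside which all the runs agree. The part in $J_i$ is a loop that depends only on $x_i$ and creates a letter of color $\kappa_i$.*
3. *The factor of color $\kappa_i$ contains $\varphi_i(x_i)$.*

*Proof.* We first ignore the weights. All letters of a lane $h$ have the same color, because $h(V)h(V')h(V)$ is a factor of an output for all rounds $V,V'$.

Choose $N_0$ at least as large as $R$, $C$, and the lengths of the words $\theta$ of the periodic lanes of $A$. The factor of color $\kappa_i$ is a concatenation of at most $R$ factors of atoms. Since it is $N_0$-complex, Lemma 4.3 gives a rich lane of color $\kappa_i$ in a component visited by $\rho$. At a visited state $z$ of that component, insert the loop
$$\mathrm{out}_z\cdot e\cdot V_{x_i}\cdot\mathrm{in}_z,$$
with $V_{x_i}$ from Lemma 4.2. This puts $\varphi_i(x_i)$ inside a register, where it remains contiguous. Doing so for every $i$ gives everything except the weight condition. The total inserted weight $\omega$ is independent of the $x_i$, and $|\omega|=O(\ell)$.

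Suppose that the components visited by $\rho$ contain both a loop of positive weight and a loop of negative weight. By strong connectivity and iteration, there are such loops at states of $\rho$, say of weights $a$ and $-b$. Insert $ab-1$ further copies of each loop above, with parameter $0^\ell$. The weight becomes $ab\omega$. Cancel it with $a\omega$ copies of the negative loop if $\omega\ge0$, and with $b|\omega|$ copies of the positive loop otherwise. The length remains $O(\ell)$.

Otherwise, we may assume by symmetry that the visited components contain no negative loop. Let $W$ bound the absolute weights of the transitions. Removing loops shows that every factor of $\rho$ has weight at least $-|Q|W$. Since $\rho$ has weight $0$, all its prefixes have weights in $[-|Q|W,|Q|W]$.

So $\rho$ is an accepting run of the SST $A'$ that keeps this bounded weight in its state and accepts only at weight $0$. Apply the first part of the proof to the trim part of $A'$. Taking $N_0$ large enough for both $A$ and $A'$ completes the proof. ∎

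A *family of depth $\ell$* for one of our patterns has a parameter $x_i\in\{0,1\}^\ell$ for each factor that the pattern requires to be complex. It consists of instances of the pattern in which that factor is instead required to be $\varphi_i(x_i)$, for a code $\varphi_i$ independent of $\ell$. The following conditions must hold.

- The inputs have length $O(\ell)$, and the distinguished times do not depend on the parameters.
- The input of the first run depends only on $x_i$ inside an interval $J_i$, and is fixed outside these disjoint intervals.
- The interval $J_i$ lies before time $t$ if the factor has to be past at $t$, and after $t$ if it has to be future.
- If there is a second run, its input after the time of the fork is fixed.

For forks and lags we use the following consequence.

**Definition 5.3.** A *fan* of depth $\ell$ and width $L$, with code $\varphi$, consists of inputs $u(x)z_b$ of $G$ and words $P_b(x)$, for $x\in\{0,1\}^\ell$ and $0\le b<L$, such that:

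1. all words $u(x)$ have the same length $t$;
2. for each $x$, the words $P_0(x),\dots,P_{L-1}(x)$ are pairwise incomparable;
3. the output on $u(x)z_b$ begins with $P_b(x)$;
4. if $b\ne0$, this output contains, after that prefix, an occurrence of $\varphi(x)$ that is past at $t$.

**Proposition 5.4.**

1. *It is decidable whether $G$ has inversions, lags, forks, or $p$-barriers for a given $p$. If it does not, one can compute an $N$ for which the pattern is absent.*
2. *If $G$ has inversions or $p$-barriers, it has families of them of every depth.*
3. *If $G$ has forks, it has fans of width $2$ and every depth. If it has lags, it has fans of every width and depth. In both cases the code is fixed and the inputs have length $O(\ell+L)$.*
4. *If $G$ has lags, then it has forks.*

*Proof.* For each pattern we build a weighted SST $A$ that guesses an instance, ignoring the requirements that involve $N$. It simulates the first run and marks the distinguished times. It colors the distinguished factors, and the factors between and around them, with increasing colors. Its finite control checks the coloring and the conditions on origins.

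For a fork or a barrier, $A$ works in three phases. It simulates both runs together up to the time of the fork, then finishes the first run, and then finishes the second. Its registers follow only the first run. It marks a position before $X$ in the first output and a position with a different letter in the second output. Each letter before the first mark contributes weight $+1$, and each letter before the second mark contributes $-1$. The finite control guesses and checks these contributions. Weight $0$ thus means that both marks have the same index $j$. For inversions and lags, all weights are $0$.

For a given $N$, the omitted requirements are definable. The existence of an accepting run of weight $0$ is decidable by Parikh's theorem. So we can decide whether the pattern occurs for that $N$.

Take $N_0$ from Lemma 5.2, applied to the trim part of $A$. If an inversion, fork or barrier occurs for $N_0$, the lemma gives families of every depth. Indeed, a loop of $A$ contains neither a time mark nor a change of phase. Since $J_i$ creates a letter of color $\kappa_i$, it lies on the required side of the mark, and not in the third phase. For every $N$, suitable parameters make all the words $\varphi_i(x_i)$ $N$-complex. Hence the pattern occurs for all $N$ if and only if it occurs for $N_0$. This proves (1) and (2) for these patterns.

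A family of forks is a fan of width $2$. Take $b=1$ for the first run and $b=0$ for the second, and let $P_b(x)$ be the prefix of the corresponding output up to and including the mismatch.

It remains to treat lags. Enlarge $N_0$ so that it exceeds $C$ times the number of states of $A$, and suppose that an $N_0$-lag exists. Then the run of $A$ contains, after time $t$, a loop $\gamma$ that creates a letter of $Y$. Apply Lemma 5.2 to $X$, and insert $b$ copies of $\gamma$. The factor $X$ is unchanged, but its position moves by $db$, where $d\ge1$ counts the letters of $\gamma$ with colors below that of $X$. The factor $Y$ grows with $b$. We thus obtain $N$-lags for every $N$, which proves (1).

To obtain a fan of width $L$, let $k=dL+1$ and use the parameter $0^k1x$ for $X$. Let $P_b(x)$ be the prefix of the output that ends with the corresponding occurrence of
$$F=\varphi(0)^k\varphi(1).$$
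Suppose that two of these prefixes are comparable. Then $F$ occurs in one word at two positions at distance $\delta$, with $1\le\delta\le dL$. So $F$ has period $\delta$.

Put $a=|\varphi(0)|$. The prefix $\varphi(0)^k$ has periods $a$ and $\delta$, and length at least $a+\delta$. It therefore has period $\gcd(a,\delta)$. Since it covers a whole period $\delta$ of $F$, so does $F$. This gives $\varphi(0)=\varphi(1)$, a contradiction. Thus (3) holds.

Finally, a fan of width $2$ in which $\varphi(x)$ is $N$-complex gives an $N$-fork. This proves (4). ∎

## 6. Lower bounds

All our lower bounds rest on one observation. With little memory, a pass can write an encoding of a random string only while it is reading that string.

Consider inputs $u\,\psi(x)\,z$ of length at most $n$, where $x\in\{0,1\}^\ell$, the words $u,z$ are fixed, and all $\psi(x)$ have the same length. Fix a code $\varphi$. An execution *displaces* $x$ if it is correct and, in some pass, $\varphi(x)$ is a factor of the word written while reading $u$, or of the word written while reading $z$.

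**Lemma 6.1.** *For a deterministic algorithm with $p\le n$ passes and memory $s$, a uniformly random $x$ is displaced with probability at most $n^{O(1)}2^{s-\ell}$.*

*Proof.* The word written while reading $u$, or $z$, is determined by the pass and by the state in which that reading begins. There are at most $2p2^s$ such words. In a correct execution each has length at most $Cn$, so it contains $\varphi(x)$ for at most $Cn$ values of $x$. ∎

When there are several parameters, we apply the lemma to each one with the others fixed. We will use two consequences for a correct execution that displaces no parameter.

- **(D1)** If one pass writes a whole occurrence of $\varphi(x)$, it has begun that occurrence by the time it finishes reading $\psi(x)$.
- **(D2)** A pass that reads $\psi(x)$ before $\psi'(x')$ does not write a whole occurrence of $\varphi'(x')$ and then a whole occurrence of $\varphi(x)$.

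The first restates the definition. For the second, consider a time between the two readings. At that time, either $\varphi'(x')$ is already complete or $\varphi(x)$ has not begun.

Propositions 6.2 and 6.4 allow $p$ to depend on $n$, with constants independent of $p$. They are trivial when $p$ exceeds a fixed fraction of $n$, so we assume that it does not.

**Proposition 6.2.** *If $T$ is hard, every randomized $p$-pass algorithm satisfies $s+\log n=\Omega(n/p)$.*

*Proof.* There are a lane $h$ and rounds $V(x,x')$ of length $O(\ell)$, for $x,x'\in\{0,1\}^\ell$, with the following property. The round reads $x$ before $x'$, but $h(V(x,x'))$ contains $\varphi'(x')$ before $\varphi(x)$. For a rich backward lane, take $V_xV_{x'}$. For a forward lane with inversions, apply Proposition 5.4(2) to $G_h$.

Consider a run that reaches the base state, executes $e$ and then $p$ such rounds with independent random parameters, and continues to a final state. We can take $\ell=\Theta(n/p)$. The $p$ lane words are disjoint factors of the output. There are only $p-1$ changes of pass, so one of these words is written entirely in one pass.

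By (D2), every correct execution displaces a parameter. Lemma 6.1 gives $2/3\le n^{O(1)}2^{s-\ell}$. ∎

**Proposition 6.3.** *Let $p$ be fixed. If $T$ has $p$-barriers, every randomized $p$-pass algorithm needs memory $\Omega(n)$.*

*Proof.* Take a family of barriers of depth $\ell=\Theta(n)$ and choose the parameters at random. Run the algorithm, with the same random choices, on both inputs of the fork. With probability at least $1/3$, both executions are correct. Suppose that, in addition, the first displaces no parameter.

By (D2), each of the $p-1$ inversion spans contains a change of pass. These are all the changes of pass, so the factor $X$ of the fork is written entirely in the first pass. By (D1), it has begun by the time $t$ of the fork. Position $j$ precedes $X$, and has therefore been written by then. But the two executions coincide up to time $t$ of the first pass, so they cannot both be correct.

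It follows that $1/3\le n^{O(1)}2^{s-\ell}$. ∎

**Proposition 6.4.** *If a forward lane has forks, every randomized $p$-pass algorithm satisfies $s+\log n=\Omega(\sqrt{n/p})$. If it has lags and $p$ is fixed, then $s=\Omega(\sqrt{n\log n})$.*

*Proof.* Take a fan of $G_h$ of depth $\ell$ and width $L$. Each of its inputs describes a round. Let $m=p(k+1)$, where $k$ will be chosen below. As before, build an input of $T$ with $m$ consecutive such rounds, using independent uniform parameters $(x_i,b_i)$. This input has length $O(m(\ell+L))$.

The output contains $H_1\cdots H_m$, where $H_i$ is the lane word of round $i$. Let $t_i$ be the time at which $u(x_i)$ has been read in that round. Fix the random choices of the algorithm so that it is correct with probability at least $2/3$ on this input distribution.

Consider a correct execution that displaces no $x_i$. The changes of pass cut at most $p-1$ of the words $H_i$. Hence some pass writes $k$ consecutive ones entirely, say $H_{a+1},\dots,H_{a+k}$.

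*Recovering the continuations.* We claim that $b_{a+1},\dots,b_{a+k}$ are determined by the remaining parameters together with:

- the number of this pass and the index $a$;
- the state at the beginning of the pass;
- the number of letters that the pass writes before $H_{a+1}$.

Proceed by induction on $i$. Knowing the earlier $b$'s, we can simulate the pass up to time $t_i$. We also know the position at which $H_i$ begins in its output. Let $W$ be the word, possibly empty, written from that position on by time $t_i$.

If $b_i\ne0$, then (D1) shows that the occurrence of $\varphi(x_i)$ has begun. So $W$ begins with $P_{b_i}(x_i)$. Conversely, if $W$ begins with some $P_b(x_i)$, then $b=b_i$, because the execution is correct and these words are incomparable. Thus $b_i$ is the unique $b\ne0$ such that $W$ begins with $P_b(x_i)$, or $0$ if there is none. This proves the claim.

*Counting.* The listed data take at most $n^{O(1)}2^s$ values. So correct executions without displacement have probability at most $n^{O(1)}2^sL^{-k}$. Together with Lemma 6.1, this gives
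$$\tfrac23\le n^{O(1)}\,2^s\,\big(2^{-\ell}+L^{-k}\big),$$
and therefore
$$s\ge\min(\ell,\ k\log_2L)-O(\log n).$$

For forks, take $L=2$ and $k=\ell=\Theta(\sqrt{n/p})$. For lags, take $L=\ell=\Theta(\sqrt{n\log n})$ and $k=\lceil\ell/\log_2\ell\rceil$. With small enough constants, the inputs have length at most $n$. ∎

## 7. From absence of patterns to streaming algorithms

We now assume that $T$ is not hard, and let $s_f$ be as in Theorem 3.4. We first evaluate single atoms, and then distribute the output over the passes.

### The cursor procedure

Fix a trim unambiguous SST $G$, a threshold $N$, and an accepting run with output $y$. The *cursor* at time $t$ is the last position of $y$ that begins an $N$-complex factor contained in one register at time $t$. The *claim* at time $t$ is the prefix of $y$ strictly before the cursor. It is empty if there is no cursor.

Register contents are never split, so the cursor only moves to the right. Two further facts follow from (2.1).

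- From the cursor on, the remaining part of each register is $(N+1)$-simple. If there is no cursor, all registers are $N$-simple.
- The holes before the cursor are $N$-simple if $G$ has no $N$-inversion. They have length at most $N$ if $G$ has no $N$-lag.

The *cursor procedure* maintains the following invariant: it has written the claim, and it stores descriptions of the register contents from the cursor on. If there is no cursor yet, it stores all contents. The descriptions take $O(\log n)$ bits.

To pass from time $t$ to a later time $t'$, it applies the intervening updates to the stored words. It discards new letters that fall before the old cursor, since these have already been written. It then finds the new cursor in the stored words. Finally, it writes everything from the old cursor, or from the beginning if there was none, up to the new cursor, filling in the holes of time $t'$.

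This takes space $O(t'-t+\log n)$, provided that we know the path from $t$ to $t'$ and the holes before the new cursor. There are two ways to supply this information.

### Checkpoints

A *producer* for $y$ is a one-pass procedure that writes a prefix of $y$. It is *prompt* at time $t$, with constant $M$, if the written part contains no $M$-complex future factor and the unwritten part contains no $M$-complex past factor.

Cut the input into chunks of length $\lambda$, the last possibly shorter. The *checkpoints* are the times at the ends of the chunks.

**Lemma 7.1.** *Suppose that $G$ does not have inversions. After a preliminary pass, there is a producer for its output that is prompt at all checkpoints, with a constant depending only on $G$. Both passes use memory $O(\lambda+\log n+(n/\lambda)\log n)$. If $G$ does not have lags, memory $O(\lambda+\log n+n/\lambda)$ suffices.*

*Proof.* Choose $N$ for which the pattern is absent. The preliminary pass buffers one chunk at a time. It records the pairs of states joined by a path on that chunk. For each pair, it records the skeleton of the path and descriptions of those gaps that are $N$-simple. This costs $O(\log n)$ bits per chunk.

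At the end of the input, the recorded pairs determine the states of the accepting run at all checkpoints. We then compute the $N$-simple holes at the checkpoints, from right to left. A hole is a concatenation of gaps of the next chunk and holes at the next checkpoint. If it is $N$-simple, so are all its parts, and their descriptions are available.

The producer buffers each chunk, finds the unique path between the known states, and executes the cursor procedure. The two facts above show that it is prompt with $M=(K+1)(N+1)$.

If there are no $N$-lags, use Lemma 2.1(1) to put all holes of length at most $N$ into the states. The preliminary pass then needs to record only the pairs of states, at a cost of $O(1)$ bits per chunk. ∎

### Following all runs

**Lemma 7.2.** *Suppose that $G$ has no $N$-lag. There is a one-pass algorithm with memory $O(\log n)$ that, after reading a prefix $u$, has written a word $W$ with the following properties.*

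1. *$W$ is at least as long as the claim at time $|u|$ of every accepting run whose input begins with $u$.*
2. *Each letter $W[j]$ is the $j$-th letter of the claim, at some time $t\le|u|$, of an accepting run whose input begins with the first $t$ letters of $u$.*

*Proof.* Put the holes of length at most $N$ into the states, and trim. Every initial path now extends to an accepting run, and the path alone determines the behavior of the cursor procedure.

By unambiguity, at most one initial path on $u$ ends in each state. Simulate the cursor procedure along all these paths, one step at a time, and count the letters that each has written. Whenever a simulation writes a letter with index $|W|+1$, append that letter to $W$. ∎

**Lemma 7.3.** *There are a constant $M$ and a common choice of checkpoints such that, after a preliminary pass, each $M$-complex atom of $T$ has a producer that is prompt with constant $M$ at all checkpoints. All these procedures use memory $O(s_f)$.*

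*Proof.* Since $T$ is not hard, its backward lanes are periodic. By Lemma 4.3, each atom is either simple, with a fixed bound, or a factor of a word of a rich forward lane.

For each $i\le R$, Lemma 2.1 gives an SST for the $i$-th atom. These SSTs do not have inversions. If no forward lane has lags, neither do they. So Lemma 7.1, with $\lambda=\lceil s_f\rceil$, handles $s_f=\sqrt{n\log n}$ and $s_f=\sqrt n$.

Now let $s_f=\log n$, and make every time a checkpoint. Choose $N$ such that no forward lane has an $N$-fork or an $N$-lag. By Lemma 2.1(2), the preliminary pass finds the endpoints, end states, skeletons and gap lengths of the epochs. These determine the lane of each atom and its position in the lane word $y$ of Lemma 4.3.

Consider an atom in a rich forward lane $h$, coming from an epoch that starts in state $r$. When the epoch begins, start the algorithm of Lemma 7.2 for $G_h$. Feed it $\vdash$, the input of $\mathrm{in}_r$, and then the letters of the epoch. Pass on the written letters whose positions belong to the atom.

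As there are no $N$-forks, the written word $W$ is comparable with the output of $G_h$ on every completion of the current input. In particular, the letters passed on are correct. By Lemma 7.2(1), $W$ includes the claim of the true run. So the past factors in the unwritten part are simple, with a fixed bound.

It remains to check that $W$ is not too far ahead. Complete the current true path by a path of bounded length. The resulting output $y'$ consists of the claim, followed by the stored register parts interleaved with boundedly many letters. Appending a round $V_0$ or $V_1$ of Lemma 4.2 gives two completions, with incomparable outputs $y'\varphi(0)$ and $y'\varphi(1)$. Since $W$ is comparable with both, it is a prefix of both.

Thus $W$ consists of the claim and a word that is simple with a fixed bound. The holes inside the claim are short, so the future factors in the written part are simple with a fixed bound too.

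Before the epoch, nothing is written and the whole atom is future. From the end of the epoch on, the whole atom is past and nothing changes. The producer is therefore prompt at all times. ∎

### Distributing the output over the passes

**Lemma 7.4.** *Let $Z$ be a definable factor of the output of $T$ that never contains the span of an $N$-inversion. After a preliminary pass, one pass can write $Z$. Both passes use memory $O(s_f)$.*

*Proof.* Take $M\ge N$ as in Lemma 7.3, and let $M'=(2K+1)M$. The atoms cut $Z$ into at most $R$ *fragments*. The *core* of a fragment is what remains after removing its shortest $M'$-complex prefix and its shortest $M'$-complex suffix. The core is empty if these do not exist or overlap.

The words before, between and after the non-empty cores are simple, with a fixed bound. The preliminary pass computes their descriptions, as well as the positions of the cores in their atoms.

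Run the producers in parallel, retaining only letters of cores. We claim that, at each checkpoint, if one core has begun then all earlier cores are complete.

Suppose otherwise. The removed prefix of the later fragment has been written. Factorization (2.1) cuts it into at most $2K+1$ factors, each past or future. One of them is $M$-complex, and promptness forces it to be past. Similarly, the removed suffix of the earlier fragment is unwritten, and so contains an $M$-complex future factor. These two factors form an $N$-inversion in $Z$, a contradiction.

The same argument shows that all cores are complete at the last checkpoint, where no letter is future. We can therefore process each chunk by advancing the producers in the order of their fragments. The cores come out in the correct order, and we insert the stored words between them. ∎

The first pass has no preliminary information, but it may still have to write part of the output. Barriers describe exactly when this is impossible.

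**Proposition 7.5.** *If $T$ does not have $p$-barriers, one can construct a $p$-pass algorithm for $f$ with memory $O(s_f)$. For $p=1$, it uses memory $O(\log n)$.*

*Proof.* Choose $N$ such that there is no $(N,p)$-barrier. Factorize the output as $Z_1\cdots Z_p$, working from the right. For $i=p,\dots,2$, let $Z_i$ be the shortest suffix of the remaining word that contains the span of an $N$-inversion. If there is no such suffix, take the whole remaining word. Let $Z_1$ be what is left. These factors are definable.

For $i\ge2$, the factor $Z_i$ contains no $(N+1)$-inversion. Otherwise, deleting its first letter would leave an $N$-inversion, against minimality. By Lemma 7.4, pass $i$ can write $Z_i$. All preliminary computations are carried out together during the first pass.

It remains to write $Z_1$ in that pass. Let $G_1$ be the SST for $Z_1$ given by Lemma 2.1. If $Z_1$ is non-empty, it is followed by $p-1$ disjoint $N$-inversion spans. Hence an $N$-fork of $G_1$ would give an $(N,p)$-barrier of $T$. So $G_1$ does not have forks. By Proposition 5.4, it has no $N'$-lag for some computable $N'\ge N$.

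Run the algorithm of Lemma 7.2 for $G_1$, with threshold $N'$. Let $w$ be the actual input. A non-empty claim made on a prefix of $w$ is followed, in its own run, by an $N$-complex past factor and then by $p-1$ disjoint inversion spans. A mismatch between this claim and $f(w)$ would therefore give a barrier. A claim cannot contain the final special symbol, so it is a prefix of $f(w)$. Thus everything written is correct.

At the end of the input, the simulation of the unique accepting run stores the rest of $Z_1$, and we write whatever is still missing. If the first pass has already gone beyond $Z_1$, the later passes use a counter to skip the letters already written. ∎

### Proof of Theorems 3.2 and 3.4

The conditions are decidable by Lemma 4.2 and Proposition 5.4. If $T$ is hard, Proposition 6.2 gives (1) and (3), with $p_f=\infty$.

Suppose that $T$ is not hard. For some $N$, no atom contains an $N$-inversion. By Lemma 7.4, a preliminary pass followed by one pass per atom computes $f$ with sublinear memory. Proposition 6.3 then shows that $T$ does not have $(R+1)$-barriers. So $p_f$ exists, is at most $R+1$, and is computable.

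Proposition 6.3 gives (1). Proposition 7.5 gives the algorithm in (2), to which idle passes can be added. Proposition 6.4 gives the lower bounds in (2). Since lags imply forks, it also gives (3).

Finally, if $p_f=1$, Proposition 7.5 gives logarithmic memory. The lower bounds in (2) then exclude the other two values of $s_f$. ∎

## 8. The sweeping case

In a *sweeping algorithm*, odd passes read the input from left to right and even passes read it from right to left. This can change the answer for a given function. For instance, reversal now takes two passes and constant memory. The classification nevertheless keeps its form.

**Theorem 8.1.** *Theorem 3.2 also holds for sweeping algorithms, with possibly different values of $p_f$ and $s_f$.*

*Proof.* Every SST has a *mirror*, which follows its runs backward and keeps the holes $c_0,\dots,c_K$ of (2.1) in $K+1$ registers. The holes at time $t-1$ are obtained from those at time $t$ by inserting letters and regrouping in order. So the mirror is an SST with the same outputs, in which past and future are exchanged. Call the inversions of $T$ *rightward* and those of its mirror *leftward*.

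We make three changes to the criteria of Theorem 3.4.

- The patterns of a backward lane $h$ are those of the mirror of $G_h$.
- We call $T$ hard if some lane has inversions. Otherwise $s_f$ is determined by the lags and forks of all lanes.
- The $p-1$ inversions of a barrier have, in output order, the directions of passes $2,\dots,p$.

The proof of Proposition 5.4 applies unchanged to these barriers.

*Lower bounds.* Lemma 6.1, (D1) and (D2) do not depend on the direction of a pass. We check Propositions 6.2 and 6.4 for a forward lane against passes in arbitrary directions. Backward lanes follow by mirroring. The only additional datum needed to simulate a leftward pass is the input length, which costs a factor $n$ in the counting.

In Proposition 6.2, use $3p$ rounds, so that some pass writes two consecutive lane words entirely. A rightward pass violates (D2) within either word. A leftward pass violates it across the two words.

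In Proposition 6.4, suppose that the pass writing $k$ consecutive lane words is leftward. By (D2), at most one of their parameters $b_i$ is non-zero. The probability that this happens for some $k$ consecutive rounds is at most $mkL\cdot L^{-k}$, which is absorbed in the estimate.

In Proposition 6.3, pass $i$ cannot write the whole span assigned to it. By downward induction on $i=p,\dots,2$, pass $i$ therefore begins after the first letter of that span has been written. So the first pass again writes all of $X$, and the argument concludes as before.

*Upper bounds.* Treat atoms from forward and backward lanes separately, and use mirrors for the latter. The preliminary data can still be collected from left to right, because Lemma 7.1 summarizes each chunk independently. Lemma 7.3 thus gives each complex atom a producer that runs in the direction of its lane.

Define $Z_i$ using inversions in the direction of pass $i$. Consider a fragment of $Z_i$ whose lane has the opposite direction. For a fixed $N$, it contains no $N$-inversion of either direction. We show that it is simple, with a fixed bound.

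Let $t$ be the last time at which it has no $N$-complex past factor. If $t$ is the final time, the fragment is $N$-simple. Otherwise it has such a factor at time $t+1$, and hence has no $N$-complex future factor at that time. It then consists of at most $K$ factors that are past at $t$, at most $K+1$ factors that are future at $t+1$, and at most $C$ further letters. All these factors are $N$-simple.

For $M$ large enough, these fragments have empty cores. So Lemma 7.4 uses only producers in the direction of the pass, and Proposition 7.5 follows as before. Finally, one preliminary pass and two passes per atom suffice, so $p_f\le2R+1$ unless $T$ is hard. ∎

## 9. Conclusions

The streaming complexity of a regular function is governed by two separate features of its transducer. The lanes inside its strongly connected components determine the memory that remains necessary however many passes are allowed. The barriers along whole runs determine how many passes are needed to reach that memory. Both are decidable, and the resulting bounds hold against all randomized algorithms.

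We have treated logarithmic memory as the bottom class. We have not determined when, for a given number of passes, a deterministic finite-state machine suffices; for one pass this is decidable by [4, 7]. We have also made no attempt to optimize the decision procedure, and its exact complexity is left open.
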